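\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Nonseparable AM algebras: Rigidity]{Nonseparable AM algebras and hyperfinite factors: Rigidity}
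\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that in every uncountable density character $\kappa$ there are $2^\kappa$ simple AF algebras, none of which embeds into another, and that the hyperfinite II$_1$ factors they generate have the same property. These algebras and factors have only inner automorphisms and are not isomorphic to their opposites, and the factors have trivial fundamental group. The algebras have the K-theory and the Cuntz semigroup of the CAR algebra. More generally, one can prescribe any UHF algebra of infinite type in place of the CAR algebra, and any group of cardinality at most $\kappa$ as the outer automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

Separable inductive limits of matrix algebras are well understood. Glimm classified the unital ones by their generalized integers, and Murray and von Neumann showed that there is only one hyperfinite II$_1$ factor with separable predual. These algebras are also very flexible: they have many outer automorphisms, they are isomorphic to their opposites, and the factor is isomorphic to all of its corners.

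Farah and Katsura \cite{FK} proved that uniqueness fails as badly as possible without separability. For each uncountable cardinal $\kappa$ they found $2^\kappa$ nonisomorphic AM algebras of density character $\kappa$ with the invariants of the CAR algebra, and $2^\kappa$ nonisomorphic hyperfinite II$_1$ factors with predual of density character $\kappa$. The number $2^\kappa$ cannot be increased. We show that it is attained by families in which there are no morphisms at all, apart from those that are asked for in advance.

\begin{definition}
A unital C*-algebra is \emph{approximately matricial} (\emph{AM}) if it is the closure of a directed union of unital full matrix subalgebras. A separable UHF algebra is \emph{of infinite type} if it is of the form $\bigotimes_{q\in\cP}M_{q^\infty}$ for a nonempty set $\cP$ of primes.
\end{definition}

An AM algebra is simple, AF and has a unique tracial state. If it is infinite-dimensional, its weak closure in the corresponding GNS representation is a hyperfinite II$_1$ factor, which we call its \emph{tracial closure}. As usual, $M^t$ denotes the amplification of a II$_1$ factor $M$ by $t>0$. All results below are theorems of ZFC.

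\begin{theorem}\label{T.main}
Let $\kappa$ be an uncountable cardinal, let $U$ be a separable UHF algebra of infinite type, and let $H$ be a group of cardinality at most $\kappa$. There are AM algebras $A_i$, $i<2^\kappa$, of density character $\kappa$ and with the same $K_0$, $K_1$ and Cuntz semigroup as $U$, whose tracial closures $M_i$ have preduals of density character $\kappa$ and satisfy the following.
\begin{enumerate}
\item If $i\neq j$, there is no nonzero $*$-homomorphism from $A_i$ into any $M_j^t$. In particular, $A_i$ does not embed into $A_j$ and $M_i$ does not embed into $M_j$.
\item For all $i$ and $j$, there is no nonzero $*$-homomorphism from $A_i$ into any $(M_j^t)^\op$. In particular, neither $A_i$ nor $M_i$ is isomorphic to its opposite.
\item $M_i$ embeds unitally into $M_i^t$ only if $t$ is an integer. In particular, $M_i$ has trivial fundamental group.
\item Every unital endomorphism of $A_i$ or of $M_i$ is an automorphism, and $\Out(A_i)\cong\Out(M_i)\cong H$.
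\end{enumerate}
\end{theorem}

For the CAR algebra, clause (1) strengthens both main theorems of \cite{FK}. Farah and Manhal \cite{FM} extended the nonisomorphism theorem of \cite{FK} to every UHF algebra that absorbs some $M_{p^\infty}$, and (1) strengthens their result for algebras of infinite type.

The closest precedents for (2)--(4) are due to Farah and Hirshberg. Assuming Jensen's $\diamondsuit_{\aleph_1}$, they constructed an AM algebra of density character $\aleph_1$ that has only inner automorphisms and is not isomorphic to its opposite \cite{FH1}. Under the same assumption they constructed a hyperfinite II$_1$ factor of density character $\aleph_1$ with these two properties and with trivial fundamental group \cite{FH2}. Theorem~\ref{T.main} removes $\diamondsuit_{\aleph_1}$ from these statements and extends them to every uncountable density character. It also answers the question, raised in the introduction to \cite{FH1}, whether ZFC suffices to construct a simple nuclear C*-algebra not isomorphic to its opposite. In ZFC, Suzuki \cite{Suz} had constructed prime hyperfinite factors and tensorially prime simple AF algebras.

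Theorem~\ref{T.main} is a consequence of a complete description of the morphisms between the algebras that we construct. Fix a finite relational language. A \emph{structure} is a possibly empty structure in this language, for example a graph, and an \emph{embedding} is an isomorphism onto an induced substructure.

\begin{theorem}\label{T.functor}
Let $U$ be a separable UHF algebra of infinite type. One can functorially assign an AM algebra $A(X)$ to every structure $X$, and a unital $*$-homomorphism $f_*\colon A(X)\to A(Y)$ to every embedding $f\colon X\to Y$, so that the following holds. Let $M(X)$ be the tracial closure of $A(X)$, and extend $f_*$ to $M(X)$.
\begin{enumerate}
\item $A(X)$ has the same $K_0$, $K_1$ and Cuntz semigroup as $U$. Both $A(X)$ and the predual of $M(X)$ have density character $\max(|X|,\aleph_1)$.
\item Every $*$-homomorphism $\theta\colon M(X)\to M_n(M(Y))$ is of the form
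\[
\theta(x)=\sum_{k=1}^m w_k\,(f_k)_*(x)\,w_k^*,
\]
where $0\le m\le n$, the $f_k\colon X\to Y$ are embeddings, and the columns $w_k\in M_{n,1}(M(Y))$ satisfy $w_k^*w_l=\delta_{kl}$. The list $f_1,\dots,f_m$ is unique up to order.
\item If in addition $\theta$ maps $A(X)$ into $M_n(A(Y))$, then all entries of the $w_k$ belong to $A(Y)$.
\item There is no nonzero $*$-homomorphism $M(X)\to M_n(M(Y))^\op$.
\end{enumerate}
\end{theorem}

For nonamenable factors with separable predual, results of this kind come from deformation/rigidity theory. Examples are the factors without outer automorphisms of \cite{IPP} and the factors with prescribed embeddings of Popa and Vaes \cite{PV}, on which the formulation of Theorem~\ref{T.functor} is modelled. In our proof, the passage to a countable elementary submodel takes over the role of deformation and rigidity.

Several ingredients have earlier sources. Our algebras are twisted group algebras of transfinitely iterated wreath products, and groups of that kind were applied to nonseparable hyperfinite factors in \cite{Suz}. Stationary sets serve as isomorphism invariants in \cite{FK}. Eliminating automorphisms along an uncountable chain is a familiar method in the theory of locally finite groups (see \cite{Hic,BG}). The first step in \S\ref{Sec:Fourier} is an instance of Popa's intertwining technique \cite{Popa}. The plan of showing that an embedding of group factors comes from a group homomorphism follows \cite{IPV}, although our argument for it is different.

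\subsection*{Organization of the paper}
After the preliminaries in \S\ref{Sec:Pre}, we construct a locally finite group $\Gamma(X)$ in \S\ref{Sec:Groups}. In \S\ref{Sec:K} we show that its twisted group algebra is AM and compute the K-theory. In \S\ref{Sec:Fourier} the study of $*$-homomorphisms is reduced to a problem about the groups, which is solved in \S\ref{Sec:Hom}. Both theorems are proved in \S\ref{Sec:Proofs}, and \S\ref{Sec:Open} contains some open problems.

\section{Preliminaries}\label{Sec:Pre}

Let $Z$ be a subgroup of the circle $\bbT$ and let $\tilde G$ be a central extension of a locally finite group $G$ by $Z$. We write $A_G$ for the C*-algebra generated by unitaries $u_g$, $g\in\tilde G$, subject to $u_gu_h=u_{gh}$ and to $u_z=z1$ for $z\in Z$. It has a faithful tracial state $\tau$ with $\tau(u_g)=0$ for $g\notin Z$, and $M_G$ denotes its weak closure in the GNS representation of $\tau$. The opposite algebra $M_G^\op$ has the same description with $u_z=\bar z1$. The preimage in $\tilde G$ of a subgroup $H\le G$ is denoted by $\tilde H$, and $A_H\subseteq A_G$ and $M_H\subseteq M_G$.

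After choosing lifts we also write $u_g$ for $g\in G$. These unitaries form an orthonormal basis of $L^2(M_G)$. The \emph{Fourier support} of a matrix over $M_G$ is the countable set of those $g\in G$ at which some entry has a nonzero coefficient. If every $g\ne1$ in $G$ has infinitely many conjugates under $H$, then comparison of coefficients gives $M_H'\cap M_G=\bbC$. In particular, $M_G$ is a II$_1$ factor when $G$ is an infinite group whose nontrivial conjugacy classes are infinite (an \emph{ICC} group). A $*$-homomorphism between II$_1$ factors preserves the trace up to a scalar, and is therefore normal.

\begin{lemma}\label{L.mixing}
Suppose $M_G$ acts normally and unitally on a Hilbert space.
\begin{enumerate}
\item A compact operator that commutes with $u_g$ for infinitely many $g\in G$ is zero.
\item If $\xi\ne0$, then $u_g\xi\in\bbT\xi$ for only finitely many $g\in G$, and $\bigcup_{g}\bbT u_g\xi$ is closed.
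\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions hold because $u_g\to0$ weakly as $g$ leaves finite subsets of $G$.
\end{proof}

\begin{lemma}\label{L.Jordan}
Let $G$ be a locally finite group whose finite subgroups are solvable. Every finite-dimensional unitary representation of $G$ is trivial on some finite term of the derived series. If $G$ is perfect, it has no nontrivial finite quotient.
\end{lemma}

\begin{proof}
By Jordan's theorem, a finite subgroup of $U(d)$ has an abelian normal subgroup of index bounded in terms of $d$. The derived length of finite solvable subgroups of $U(d)$ is therefore bounded, and the bound passes to directed unions. A finite quotient of $G$ is the image of a finite subgroup, so it is solvable.
\end{proof}

By a \emph{model} we mean a countable elementary submodel $\fm$ of $H_\Theta$, for a large regular cardinal $\Theta$, that contains the objects under discussion as elements. Every countable set that belongs to $\fm$ is a subset of $\fm$, and $\fm\cap\omega_1$ is a limit ordinal. The ordinals obtained in this way include a club, so $\fm\cap\omega_1$ can be chosen in any given stationary set. We shall also use Ulam's theorem that $\omega_1$ contains $\aleph_1$ disjoint stationary sets. See \cite{Jech} for these facts.

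\section{The groups $\Gamma(X)$}\label{Sec:Groups}

Write $U=\bigotimes_{q\in\cP}M_{q^\infty}$ and fix $p\in\cP$. Let $\bbT_k$ be the group of $k$-th roots of unity, and let $Z$ be generated by $\bbT_{p^2}$ and all $\bbT_q$, $q\in\cP$. All our central extensions are by $Z$.

We start from a McLain group \cite{McL}. Let $\Delta$ be the group of matrices $1+\sum_{r<s}c_{rs}e_{rs}$, where the sum is finite, $r,s\in\bbQ\cap[0,1]$ and $c_{rs}\in\bbZ/p^2\bbZ$. This is a countable locally finite $p$-group. It is perfect, since it is generated by the elements $1+e_{rs}=[1+e_{rt},1+e_{ts}]$, $r<t<s$. Identify the central subgroup generated by $1+e_{01}$ with $\bbT_{p^2}$. Let $\Gamma_0=\Delta/\bbT_{p^2}$, and let $\tilde\Gamma_0$ be the central product of $\Delta$ and $Z$ over $\bbT_{p^2}$. Fix $a\in\Gamma_0$ with $a^2\ne1$, for example the image of $1+e_{0,1/2}$.

\subsection*{Adding one level}
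Suppose we are given a group $\Gamma$, a central extension $\tilde\Gamma$, and an indexed family of triples $(S_j,q_j,\chi_j)$, where $S_j\le\Gamma$, $q_j\in\cP$, and $\chi_j\colon S_j\to\bbT_{q_j}$ is a homomorphism. Put
\[
I=\bigsqcup_j\Gamma/S_j,\qquad \hat V=\bigoplus_j(\bbZ/q_j\bbZ)[\Gamma/S_j].
\]
We regard elements of $\hat V$ as finitely supported functions on $I$, and write $g\cdot v$ for the action of $\Gamma$. Let $V\le\hat V$ consist of the functions whose sum over each orbit is zero. The new group is $V\rtimes\Gamma$.

To define its central extension, take the abelian group generated by $Z$ and symbols $x_{j,s}$, $s\in\Gamma$, with relations
\[
x_{j,s}^{q_j}=1,\qquad x_{j,sh}=\chi_j(h)x_{j,s}\quad(h\in S_j).
\]
This is an extension of $\hat V$ by $Z$, on which $\Gamma$ acts by $g\cdot x_{j,s}=x_{j,gs}$. Form the semidirect product with $\tilde\Gamma$ and identify the two copies of $Z$. The result is a central extension of $\hat V\rtimes\Gamma$, and we restrict it to $V\rtimes\Gamma$. The construction has the following properties.
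\begin{enumerate}
\item[(a)] $\tilde V$ is abelian.
\item[(b)] Conjugation by an element of $\hat V$ lifts to an automorphism of the central extension of $V\rtimes\Gamma$.
\item[(c)] The subgroup of $V$ supported on orbits with $\chi_j=1$ has a canonical $\Gamma$-equivariant homomorphic lift. For such $v$, the symbol $u_v$ always refers to this lift.
\item[(d)] If $\Gamma$ is a perfect locally finite group whose finite subgroups are solvable $\cP$-groups, then so is $V\rtimes\Gamma$.
\end{enumerate}
For perfectness in (d), let $\mathfrak a$ be the augmentation ideal of $\bbZ\Gamma$. Then $V=\mathfrak a\hat V$ and $\mathfrak a/\mathfrak a^2\cong\Gamma/[\Gamma,\Gamma]=0$, so $[\Gamma,V]=\mathfrak aV=V$.

\subsection*{The recursion}
We define groups $\Gamma_\alpha(X)$, $\alpha\le\omega_1$, together with their central extensions, for all structures $X$ at once. Let $\Gamma_0(X)=\Gamma_0$, take unions at limit ordinals, and let
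\[
\Gamma_{\alpha+1}(X)=V_\alpha(X)\rtimes\Gamma_\alpha(X)
\]
be obtained as above from a family of triples that we are about to specify. The corresponding $\Gamma_\alpha(X)$-set is $I_\alpha(X)$. Finally, $\Gamma(X)=\Gamma_{\omega_1}(X)$.

There are retractions $r_\alpha\colon\Gamma(X)\to\Gamma_\alpha(X)$ that kill $V_\beta(X)$ for all $\beta\ge\alpha$. Every element of $\Gamma(X)$ is uniquely a product $v_k\cdots v_1g_0$, where $g_0\in\Gamma_0$, $0\ne v_i\in V_{\beta_i}(X)$ and $\beta_k>\dots>\beta_1$. We call $v_i$ its \emph{component at level} $\beta_i$, and $v_k$ its \emph{leading component}. Along with the groups we define injective homomorphisms $f_*\colon\tilde\Gamma_\alpha(X)\to\tilde\Gamma_\alpha(Y)$ for embeddings $f\colon X\to Y$. It will be clear that $\Gamma_\alpha(X)$ is countable if $X$ is finite and $\alpha<\omega_1$.

\emph{Nonlimit levels.} If $\alpha$ is zero or a successor, there are two kinds of orbits.
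\begin{itemize}
\item For each finite, possibly empty, tuple $\bar x$ in $X$ and each $n\in\bbN$ there is a \emph{free orbit} with index $(\bar x,n)$ and triple $(1,p,1)$. Let $y_\alpha(\bar x,n)\in V_\alpha(X)$ be the function on this orbit that takes the value $1$ at the identity, $-1$ at $a$, and $0$ elsewhere.
\item For each triple $(F,q,\chi)$ in which $F$ is a finite subgroup of $\Gamma_\alpha(X)$ there is a \emph{twisted orbit}, indexed by the triple itself.
\end{itemize}

\emph{Limit levels.} Fix disjoint stationary sets $\mathsf S_{\gamma,m}$, for $\gamma<\omega_1$ and $m\in\bbN$, such that $\mathsf S_{\gamma,m}$ consists of limit ordinals greater than $\gamma$. A limit level outside of these sets has no orbits. Once the groups $\Gamma_\gamma$ are defined, enumerate by $m\in\bbN$ all pairs $(X_0,t)$ such that $X_0$ is a structure on $\{0,\dots,k-1\}$ for some $k\ge0$, $t\in\Gamma_\gamma(X_0)$, and $r_0(t)=1$. If $(X_0,t)$ is the $m$-th pair, we say that every $\delta\in\mathsf S_{\gamma,m}$ has the \emph{label} $(\gamma,X_0,t)$.

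For such a $\delta$ fix successor ordinals $\gamma<\alpha_0<\alpha_1<\cdots$ with supremum $\delta$. In $\Gamma_\delta(X_0)$ put
\[
y_n=y_{\alpha_n}((0,\dots,k-1),0),\qquad
L_\delta=\langle t,y_0,y_1,\dots\rangle,\qquad
K_\delta=L_\delta\cap\ker r_{\alpha_2}.
\]
For an embedding $f\colon X_0\to X$ write $L_f=f_*(L_\delta)$ and $K_f=f_*(K_\delta)$. The set $I_\delta(X)$ has one orbit for each such $f$, with triple $(K_f,p,1)$.

At every level an embedding $X\to Y$ induces an injection between the index sets, and the homomorphism already defined carries each triple to the corresponding triple. It therefore extends to the next level. This completes the recursion.

\medskip

If $Y_*$ is a substructure of $Y$, we identify $\Gamma_\alpha(Y_*)$ and $I_\alpha(Y_*)$ with their images in $\Gamma_\alpha(Y)$ and $I_\alpha(Y)$. The subgroups $S_j$ defining $I_\alpha(Y_*)$ lie in $\Gamma_\alpha(Y_*)$, and hence
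\begin{equation}\label{E.disjoint}
\mu I_\alpha(Y_*)\cap I_\alpha(Y_*)=\emptyset\qquad\text{for }\mu\in\Gamma_\alpha(Y)\setminus\Gamma_\alpha(Y_*).
\end{equation}
Each element of $\Gamma(X)$ lies in $\Gamma_\alpha(X_0)$ for some finite $X_0\subseteq X$ and some $\alpha<\omega_1$. Consequently $|\Gamma(X)|=\max(|X|,\aleph_1)$, and for a model $\fm$ containing $X$ and the choices made above,
\[
\Gamma(X)\cap\fm=\Gamma_\delta(X\cap\fm),\qquad\text{where }\delta=\fm\cap\omega_1.
\]

Because $a^2\ne1$, a set $\{g,ga\}$ determines $g$. So for $y=y_\alpha(\bar x,n)$, for $g,g'\in\Gamma_\alpha(X)$, and for nonzero $k,k'\in\bbZ/p\bbZ$,
\begin{equation}\label{E.free}
k\,g\cdot y=k'\,g'\cdot y\quad\text{implies}\quad g=g'\text{ and }k=k'.
\end{equation}
If $1\ne g\in\Gamma_\alpha(X)$ and $y=y_\alpha(\emptyset,0)$, it follows that $ygy^{-1}=(y-g\cdot y)g$ has its leading component at level $\alpha$. Thus every nontrivial element of $\Gamma(X)$ has infinitely many conjugates under $\Gamma(\emptyset)$. We define
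\[
A(X)=A_{\Gamma(X)},\qquad M(X)=M_{\Gamma(X)},
\]
and let $f_*(u_g)=u_{f_*(g)}$. We have just shown that $\Gamma(X)$ is ICC and that
\begin{equation}\label{E.irreducible}
M(\emptyset)'\cap M(X)=\bbC.
\end{equation}

\subsection*{Stabilizers at limit levels}
Let $\delta$ have the label $(\gamma,X_0,t)$, and put $Q_n=\langle t,y_0,\dots,y_{n-1}\rangle$. This is a finite subgroup of $\Gamma_{\alpha_n}(X_0)\cap\ker r_0$. As $r_0(a)\ne1$, the supports $\{g,ga\}$ of the functions $g\cdot y_n$, $g\in Q_n$, are pairwise disjoint. Hence $Q_{n+1}$ is the regular wreath product $(\bbZ/p\bbZ)\wr Q_n$, and $L_\delta=\bigcup_nQ_n$ is ICC. The subgroup $K_\delta$ is normal in $L_\delta$ with quotient $Q_2$, whose order is divisible by $p$ and is at least $8$. So $K_\delta$ is ICC as well. Note also that $r_\gamma(L_\delta)=\langle t\rangle$.

\begin{definition}
A \emph{block} of $I_\delta(Y)$ is a subset of the form $b=sL_f/K_f$, where $s\in\Gamma_\delta(Y)$ and $f\colon X_0\to Y$ is an embedding. Its stabilizer in $\Gamma_\delta(Y)$ is $\Stab(b)=sL_fs^{-1}$. The finite group of all elements of $V_\delta(Y)$ supported in $b$ is denoted by $W_b$.
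\end{definition}

\begin{lemma}\label{L.blocks}
Let $b$ be a block of $I_\delta(Y)$ and let $Y_*\subseteq Y$.
\begin{enumerate}
\item $\Stab(b)\cap\Gamma_\beta(Y)$ is finite for every $\beta<\delta$.
\item $\Stab(b)\cap\Gamma_\delta(Y_*)$ is finite unless $b\subseteq I_\delta(Y_*)$.
\item $\Stab(b)\cap\Stab(b')$ is finite for every block $b'\ne b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=sL_f/K_f$ and choose $m$ with $s\in\Gamma_{\alpha_m}(Y)$. Let $h\in f_*(Q_{n+1}\setminus Q_n)$ with $n\ge m$. The leading component of $shs^{-1}$ is at level $\alpha_n$, and this already proves (1). Its support lies in the free orbit with index $(f,0)$, where $f$ is regarded as a tuple. It equals $sB\cup sBa$ for a nonempty set $B\subseteq f_*(Q_n)$.

If $shs^{-1}\in\Gamma_\delta(Y_*)$, then the range of $f$ is in $Y_*$ and $sB\subseteq\Gamma_\delta(Y_*)$. Hence $s\in\Gamma_\delta(Y_*)$, which proves (2).

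The leading component determines $f$. The image of its support under $r_0$ is $\{r_0(s),r_0(s)a\}$, so it determines $r_0(s)$. It then determines $sB$, and with it the coset $sL_f$. Thus $b$ can be read off from every element of $\Stab(b)$ outside of a finite set, and (3) follows.
\end{proof}

The next lemma is the reason for the way in which the groups were set up.

\begin{lemma}\label{L.dichotomy}
Let $Y_*\subseteq Y$, let $\delta<\omega_1$ be a limit ordinal, and let $\Lambda_*=\Gamma_\delta(Y_*)$. For $\lambda\in\Gamma(Y)\setminus\Lambda_*$ put $J=\Lambda_*\cap\lambda\Lambda_*\lambda^{-1}$. Then either $\tilde J$ has an abelian subgroup of finite index, or $\lambda\in v\Lambda_*$ for some block $b$ of $I_\delta(Y_*)$ and some nonzero $v\in W_b$.
\end{lemma}

\begin{proof}
Suppose first that $r_\delta(\lambda)\in\Lambda_*$. After multiplying $\lambda$ on the right by an element of $\Lambda_*$ we may assume that $r_\delta(\lambda)=1$. For $h\in J$ we then have $\lambda^{-1}h\lambda=r_\delta(\lambda^{-1}h\lambda)=h$, so $h$ fixes every component of $\lambda$. If $J$ is finite there is nothing to prove. Otherwise an infinite subgroup of $\Lambda_*$ fixes all points in the supports of these components. Points at nonlimit levels have finite stabilizers, and Lemma~\ref{L.blocks}(1) excludes limit levels above $\delta$. So $\lambda\in V_\delta(Y)$. By parts (2) and (3) of the same lemma, its support lies in a single block of $I_\delta(Y_*)$.

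Now suppose that $r_\delta(\lambda)\notin\Lambda_*$. Let $\beta<\delta$ be least with $r_{\beta+1}(\lambda)\notin\Lambda_*$. Put $I^*_\alpha=I_\alpha(Y_*)$ for $\alpha<\delta$, and $I_\alpha^*=\emptyset$ for $\alpha\ge\delta$. For $h\in J$ and $\alpha<\omega_1$ write
\[
r_{\alpha+1}(\lambda)=v\mu,\qquad r_{\alpha+1}(h)=uh',
\]
where $u,v\in V_\alpha(Y)$, $\mu=r_\alpha(\lambda)$ and $h'=r_\alpha(h)$. Then $u$ is supported in $I_\alpha^*$, and $I^*_\alpha$ is invariant under $h'$. The component of $\lambda^{-1}h\lambda\in\Lambda_*$ at level $\alpha$ is $\mu^{-1}\cdot(u-v+h'\cdot v)$. Therefore
\begin{equation}\label{E.support}
\supp(u-v+h'\cdot v)\subseteq\mu I_\alpha^*.
\end{equation}

For $\alpha=\beta$ we have $\mu I_\beta^*=I_\beta^*$, and $v$ is not supported in $I^*_\beta$. By \eqref{E.support}, the group $r_\beta(J)$ fixes the nonzero restriction of $v$ to the complement of $I_\beta^*$. Points of this complement have finite stabilizers in $\Gamma_\beta(Y_*)$; for limit $\beta$ this is Lemma~\ref{L.blocks}(2). So $r_\beta(J)$ is finite. By property (a), the preimage of $r_{\beta+1}(J)$ in $\tilde\Gamma(Y)$ has an abelian subgroup of finite index.

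For $\alpha>\beta$ we have $\mu\notin\Lambda_*$, so $\mu I_\alpha^*\cap I_\alpha^*=\emptyset$ by \eqref{E.disjoint}. Let $v^*\in\hat V_\alpha(Y)$ be the restriction of $v$ to $I_\alpha^*$. Then \eqref{E.support} gives $u=v^*-h'\cdot v^*$, that is,
\[
r_{\alpha+1}(h)=v^*\,r_\alpha(h)\,(v^*)^{-1}.
\]
The function $v^*$ does not depend on $h$, and it vanishes for all but finitely many $\alpha$. Hence $J$ is the image of $r_{\beta+1}(J)$ under a composition of finitely many such conjugations. By property (b), the preimages of these two groups in $\tilde\Gamma(Y)$ are isomorphic.
\end{proof}

\section{$K$-theory of $A(X)$}\label{Sec:K}

The twisted orbits were included for the sake of the following lemma.

\begin{lemma}\label{L.anticommute}
For every $g\ne1$ in $\Gamma(X)$ there are $k\in\Gamma(X)$ and a scalar $z\ne1$ such that $u_ku_gu_k^*=zu_g$.
\end{lemma}

\begin{proof}
Let $C=\langle g\rangle$, and let $q\in\cP$ divide $|C|$. Take a nonlimit $\alpha$ with $g\in\Gamma_\alpha(X)$, and take $c\in\Gamma_\alpha(X)\setminus C$. On the twisted orbit $(1,q,1)$ at level $\alpha$, let $v$ take the value $1$ at the identity, $-1$ at $c$, and $0$ elsewhere. It generates a free $(\bbZ/q\bbZ)[C]$-module. If $B$ is the submodule generated by $v-g\cdot v$, then $B/(1-g)B\cong C/C^q\cong\bbZ/q\bbZ$. So the finite group $F=B\rtimes C$ has a character $\chi\colon F\to\bbT_q$ that is trivial on $g$ and nontrivial on $vgv^{-1}=(v-g\cdot v)g$.

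In the twisted orbit $j=(F,q,\chi)$ at level $\alpha+1$ we have
\[
g\cdot x_{j,1}=x_{j,1},\qquad g\cdot x_{j,v^{-1}}=\chi(vgv^{-1})\,x_{j,v^{-1}}.
\]
The image $k\in V_{\alpha+1}(X)$ of $x_{j,1}^{-1}x_{j,v^{-1}}$ is as required.
\end{proof}

\begin{prop}\label{P.AM}
$A(X)$ is an AM algebra with the same $K_0$, $K_1$ and Cuntz semigroup as $U$. Its tracial closure is $M(X)$, and both $A(X)$ and the predual of $M(X)$ have density character $\max(|X|,\aleph_1)$.
\end{prop}

\begin{proof}
Let $F\le\Gamma(X)$ be finite. Choose a finite subgroup $F'\supseteq F$ that contains an element $k$ as in Lemma~\ref{L.anticommute} for each $g\in F\setminus\{1\}$. Every tracial state of $A_{F'}$ then agrees with $\tau$ on $A_F$.

Write $A_F=\bigoplus_iM_{d_i}(\bbC)$. A minimal projection of the $i$-th summand has trace $d_i/|F|$. Let $d$ be the least common denominator of these numbers, and let $\sigma$ be the $d$-dimensional representation of $A_F$ with multiplicities $dd_i/|F|$. The restriction to $A_F$ of an irreducible representation of $A_{F'}$ of dimension $d'$ has multiplicities $d'd_i/|F|$. So $d$ divides $d'$, and the restriction is a multiple of $\sigma$. It follows that $A_{F'}$ has a unital subalgebra that is isomorphic to $M_d(\bbC)$ and contains $A_F$. The matrix algebras obtained in this way form a directed family with dense union, and so $A(X)$ is AM.

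Since $d$ divides $|F|$, all its prime factors belong to $\cP$. Conversely, the twisted orbits $(1,q,1)$ provide finite subgroups $F$ with $A_F\cong\bbC^{q^m}$, for all $q\in\cP$ and all $m$, and for these $d=q^m$. So $A(X)$ and $U$ have the same generalized integer. By \cite[\S3]{FK}, the generalized integer of an infinite-dimensional unital AM algebra determines its ordered $K_0$ group and its Cuntz semigroup, and its $K_1$ group is zero. The remaining assertions follow from the uniqueness of the trace and from the fact that the $u_g$ form an orthonormal basis of $L^2(M(X))$.
\end{proof}

\section{From $*$-homomorphisms to groups}\label{Sec:Fourier}

Throughout this section $N$ is either $M(Y)$ or $M(Y)^\op$, and $\theta\colon M(X)\to M_n(N)$ is a nonzero $*$-homomorphism. The space $\cH=\theta(1)L^2(N)^n$ of column vectors carries a left action of $M(X)$ and a right action of $N$.

\begin{prop}\label{P.vector}
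There is a nonzero $\xi\in\cH$ such that for every $g\in\Gamma(X)$ there is $s\in\Gamma(Y)$ with $\theta(u_g)\xi\in\bbT\,\xi u_s$.
\end{prop}

The proof takes up the rest of the section. Choose a model $\fm$ containing $\theta$ such that $\delta=\fm\cap\omega_1$ has the label $(0,\emptyset,1)$. Put
\[
G_*=\Gamma_\delta(X\cap\fm),\qquad\Lambda_*=\Gamma_\delta(Y\cap\fm),\qquad K=K_\delta\le G_*.
\]
Let $W\le V_\delta(X)$ be the group $W_b$ of the block $b=L_\delta/K_\delta$. It has more than two elements. Since $K$ fixes this block pointwise, $u_w$ commutes with $M_K$ for all $w\in W$. From now on the letters $b$, $c$, $d$ denote blocks of $I_\delta(Y\cap\fm)$.

If $g\in G_*$, the Fourier support of $\theta(u_g)$ is a countable element of $\fm$, so it is contained in $\Lambda_*$. If $g\in\Gamma(X)\setminus G_*$, this support is disjoint from $\Lambda_*$. Indeed, the $\theta(u_h)$, $h\in\Gamma(X)$, are orthogonal. By Bessel's inequality, a given $s\in\Lambda_*$ lies in the Fourier support of $\theta(u_h)$ for only countably many $h$, and all of these $h$ belong to $\fm$.

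Let $\cH_*$ be the subspace of vectors in $\cH$ with Fourier support in $\Lambda_*$. It is invariant under $\theta(M_{G_*})$, and under the operators $\rho(s)\xi=\xi u_s^*$ for $s\in\Lambda_*$. The space $\cH$ is the orthogonal sum of the subspaces $\cH_*u_\lambda$ over the cosets $\Lambda_*\lambda$. Let $\xi_1,\dots,\xi_n\in\cH_*$ be the columns of $\theta(1)$. The vectors $\xi_iu_s$, $s\in\Lambda_*$, are the projections to $\cH_*$ of an orthonormal basis of a larger space, so they can be used to compute traces.

A family $(B_i)_{i\in I}$ of operators on $\cH_*$, indexed by a $\Lambda_*$-set, will be called \emph{covariant} if $\rho(s)B_i\rho(s)^*=B_{si}$ for all $s\in\Lambda_*$ and $\sum_iB_i^*B_i\le1$.

\begin{lemma}\label{L.HS}
Let $(B_i)$ and $(C_j)$ be covariant families. If the stabilizer of the pair $(i,j)$ in $\Lambda_*$ is finite, then $B_iC_j$ is a Hilbert--Schmidt operator.
\end{lemma}

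\begin{proof}
If the stabilizer has order $m$, then
\[
\sum_{k}\sum_{s\in\Lambda_*}\|B_iC_j\rho(s)\xi_k\|^2
=\sum_{k}\sum_{s\in\Lambda_*}\|B_{s^{-1}i}C_{s^{-1}j}\xi_k\|^2
\le m\sum_k\|\xi_k\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{L.locate}
For every nonzero $w\in W$ we have
\[
\theta(u_w)\cH_*\subseteq\bigoplus_b\bigoplus_{0\ne v\in W_b}\cH_*u_v.
\]
\end{lemma}

\begin{proof}
For a coset $\Lambda_*\lambda$ let $\Pi_\lambda$ be the projection of $\cH$ onto $\cH_*u_\lambda$. Since $w\notin G_*$, we have $\Pi_1\theta(u_w)\Pi_1=0$. Fix $\lambda\notin\Lambda_*$, and consider the positive operator
\[
B=\Pi_1\theta(u_w)^*\Pi_\lambda\theta(u_w)\Pi_1
\]
on $\cH_*$. It commutes with $\theta(M_K)$. It also commutes with $\rho(J)$, where $J=\Lambda_*\cap\lambda^{-1}\Lambda_*\lambda$ is the stabilizer of the coset.

Decomposing $\Lambda_*$ into the cosets $sJ$ identifies the commutant $\rho(J)'$ with a corner of $N_J\mathbin{\bar\otimes}B(\ell_2(n\times\Lambda_*/J))$, where $N_J\subseteq N$ is generated by the $u_s$, $s\in J$. For the canonical faithful semifinite trace of this corner,
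\[
\Tr_J(B)=\sum_i\sum_{sJ\in\Lambda_*/J}\langle B(\xi_iu_s),\xi_iu_s\rangle
=\sum_i\sum_{sJ\in\Lambda_*/J}\|\Pi_{\lambda s^{-1}}\theta(u_w)\xi_i\|^2
\le\sum_i\|\xi_i\|^2.
\]
Suppose $B\ne0$. Then $B$ has a nonzero spectral projection $e$ of finite trace, and the finite von Neumann algebra $e\rho(J)'e$ contains a unital copy of the II$_1$ factor $M_K$. This algebra therefore has no nonzero finite-dimensional representation, so it is not of type I. Hence $\tilde J$ has no abelian subgroup of finite index. Lemma~\ref{L.dichotomy}, applied to $\lambda^{-1}$, shows that $\Lambda_*\lambda=\Lambda_*v$ for some $b$ and some nonzero $v\in W_b$.
\end{proof}

For nonzero $w\in W$ and nonzero $v\in\bigcup_bW_b$ we can now define operators $T_v(w)$ on $\cH_*$ by
\[
\theta(u_w)\xi=\sum_v\bigl(T_v(w)\xi\bigr)u_v\qquad(\xi\in\cH_*).
\]
They commute with $\theta(M_K)$ and satisfy $T_v(w)^*=T_{-v}(-w)$. For fixed $w$ they form a covariant family. If $v$ and $v'$ are supported in different blocks, then $T_v(w)T_{v'}(w')$ is compact by Lemmas~\ref{L.blocks}(3) and~\ref{L.HS}. It commutes with $\theta(M_K)$, and so it is zero by Lemma~\ref{L.mixing}(1).

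Let $P_b$ be the projection onto the closed span of the ranges of all $T_v(w)$ with $v\in W_b$. By the last observation the $P_b$ are pairwise orthogonal, and $T_v(w)=P_bT_v(w)P_b$ for $v\in W_b$. Since $\theta(u_w)$ is a unitary on $\cH$, we have $\sum_bP_b=1$. The family $(P_b)$ is covariant. For $g\in G_*$ write
\[
P_b^g=\theta(u_g)P_b\theta(u_g)^*.
\]

\begin{lemma}\label{L.commute}
The projections $P_b^g$, for $g\in G_*$ and all blocks $b$, commute with each other.
\end{lemma}

\begin{proof}
Let $\Omega=\bigoplus_bW_b\le V_\delta(Y)$, and identify $\bigoplus_{v\in\Omega}\cH_*u_v$ with $\cH_*\otimes\ell_2(\Omega)$. On this space $\theta(u_g)$ acts as $\theta(u_g)\otimes1$ for $g\in G_*$. The operators $\theta(u_w)$, $w\in W$, also leave it invariant. They act by a representation $D$ of $W$, given for $w\ne0$ by
\[
D(w)=\sum_vT_v(w)\otimes u_v\in B(\cH_*)\mathbin{\bar\otimes}M_\Omega.
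\]
Here $M_\Omega$ is the tensor product of the finite-dimensional abelian algebras $\bbC[W_b]$. Let $E_b$ be the normal conditional expectation on $B(\cH_*)\mathbin{\bar\otimes}M_\Omega$ that applies the trace to the $b$-th of these tensor factors. Put $D_b(w)=P_bD(w)$. Then $D_b$ is a representation of $W$ with unit $P_b$ and with values in $B(\cH_*)\otimes\bbC[W_b]$, and $E_b(D_b(w))=0$ for $w\ne0$.

Fix $g\in G_*$ and a nonzero $w'\in W$, and let
\[
D'=\theta(u_g)D(w')\theta(u_g)^*=\sum_dD'_d,\qquad D_d'=\theta(u_g)D_d(w')\theta(u_g)^*.
\]
The operator $D'$ is the restriction of $\theta(u_{g\cdot w'})$. As $u_{g\cdot w'}$ commutes with $u_w$, it commutes with $D(w)$ for all $w\in W$.

Fix $b\ne c$. We claim that $R=P_bD'P_c$ is zero. Write $R=\sum_dR_d$ with $R_d=P_bD_d'P_c$. Then $R_d\in B(\cH_*)\otimes\bbC[W_d]$ and $E_d(R_d)=0$, so $R':=E_b(R)$ is equal to $R-R_b$. For $w\ne0$ the commutation relation gives
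\[
R=D_b(w)(R_b+R')D_c(-w).
\]
Apply $E_b$ to this equation. Both $R'$ and $D_c(-w)$ lie in the range of $E_b$, while $E_b(D_b(w))=0$. We obtain
\[
R'=C(w)D_c(-w),\qquad\text{where }C(w)=E_b\bigl(D_b(w)R_b\bigr)\in B(\cH_*)P_c\otimes1.
\]
Thus $C(w)=R'D_c(w)$ for every nonzero $w$. For two distinct nonzero $w_1,w_2\in W$ this yields
\[
C(w_1)=C(w_2)D_c(w_1-w_2).
\]
Applying $E_c$ we get $C(w_1)=0$. Hence $R'=0$ and $R=R_b$. The same argument applied to $R^*$, with $-w'$ in place of $w'$, gives $R=R_c$. Therefore $R=E_c(R_b)=E_c(R_c)=0$, as claimed.

It follows that each $P_b$ commutes with $D'$, and hence with all of its coefficients $\theta(u_g)T_v(w')\theta(u_g)^*$. As $w'$ was arbitrary, $P_b$ commutes with $P_d^g$ for all $d$. Conjugating by elements of $\theta(M_{G_*})$ of the form $\theta(u_h)$ completes the proof.
\end{proof}

Let $\cD$ be the abelian von Neumann algebra generated by all $P_b^g$. It is normalized by $\theta(u_g)$, $g\in G_*$, and by $\rho(\Lambda_*)$.

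\begin{lemma}\label{L.atom}
$\cD$ has a minimal projection of finite rank.
\end{lemma}

\begin{proof}
The group $\Gamma_0$ is countable and belongs to $\fm$. So there is $\beta<\delta$ such that the Fourier supports of all $\theta(u_g)$, $g\in\Gamma_0$, lie in $\Lambda'=\Lambda_*\cap\Gamma_\beta(Y)$. Let $\Pi$ be the projection onto the vectors of $\cH_*$ with Fourier support in $\Lambda'$. It is nonzero and commutes with $\theta(M_{\Gamma_0})$. Its conjugates under $\rho(\Lambda_*)$ form a covariant family indexed by $\Lambda_*/\Lambda'$. By Lemmas~\ref{L.blocks}(1) and~\ref{L.HS}, each $P_b\Pi$ is compact.

If all $P_b$ commuted with $\theta(M_{\Gamma_0})$, Lemma~\ref{L.mixing}(1) would give $P_b\Pi=0$ for all $b$, and hence $\Pi=0$. So there are $g\in\Gamma_0$ and $b\ne c$ with $P_bP_c^g\ne0$. This product is a projection in $\cD$. The family $(P_c^g)_c$ is covariant, so by Lemmas~\ref{L.blocks}(3) and~\ref{L.HS} the projection has finite rank. Take a minimal projection of $\cD$ below it.
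\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.vector}]
Let $e$ be given by Lemma~\ref{L.atom}, and let $\bar e$ be the sum of the distinct conjugates of $e$ under $\rho(\Lambda_*)$. Then $\bar e$ belongs to the finite von Neumann algebra $\rho(\Lambda_*)'$. Its conjugates under the $\theta(u_g)$, $g\in G_*$, are pairwise equal or orthogonal, so there are only finitely many of them. By Lemma~\ref{L.Jordan}, the perfect group $G_*$ permutes them trivially. Hence the group
\[
\Sigma_*=\{(g,s)\in\tilde G_*\times\tilde\Lambda_*:\theta(u_g)\rho(s)\text{ commutes with }e\}
\]
projects onto $G_*$. By Lemma~\ref{L.Jordan} again, some term of the derived series of $\Sigma_*$ acts trivially on the finite-dimensional space $e\cH_*$. This term still projects onto $G_*$. So any nonzero $\xi\in e\cH_*$ satisfies the conclusion of the proposition for all $g\in G_*$.

It remains to pass from $G_*$ to $\Gamma(X)$. For $\eta\in\cH$ let $O(\eta)=\bigcup_{s\in\Gamma(Y)}\bbT\eta u_s$. Given a rational $\e>0$, choose $\eta\in\cH\cap\fm$ with $\|\xi-\eta\|<\e$. This is possible because $\cH\cap\fm$ is dense in $\cH_*$. Then
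\[
\operatorname{dist}\bigl(\theta(u_g)\eta,O(\eta)\bigr)<2\e
\]
for all $g\in\Gamma(X)\cap\fm$. By elementarity this inequality holds for all $g\in\Gamma(X)$. Hence $\operatorname{dist}(\theta(u_g)\xi,O(\xi))<4\e$ for all $g$ and all $\e$. The set $O(\xi)$ is closed by Lemma~\ref{L.mixing}(2), so it contains every $\theta(u_g)\xi$.
\end{proof}

\section{Classification of group homomorphisms}\label{Sec:Hom}

\begin{prop}\label{P.group}
Let $\Sigma$ be a subgroup of $\Gamma(X)\times\Gamma(Y)$ that projects onto $\Gamma(X)$ and has finite intersection with each of the two factors. Then there are an embedding $f\colon X\to Y$ and $s\in\Gamma(Y)$ such that $\Sigma$ is the graph of $g\mapsto sf_*(g)s^{-1}$.
\end{prop}

The intersection of $\Sigma$ with $\Gamma(X)$ is a finite normal subgroup of an ICC group, so it is trivial. Let $F=\{\mu:(1,\mu)\in\Sigma\}$. The labels enter the proof through the following lemma.

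\begin{lemma}\label{L.label}
Let $X_0$ be finite, let $f\colon X_0\to X$ be an embedding, and let $t\in\Gamma(X_0)$ satisfy $r_0(t)=1$. If $(f_*(t),\mu)\in\Sigma$, then there is an embedding $f'\colon X_0\to Y$ such that $\mu$ is conjugate to a power of $f'_*(t)$.
\end{lemma}

\begin{proof}
We may assume that the universe of $X_0$ is $\{0,\dots,k-1\}$. Choose $\gamma$ with $t\in\Gamma_\gamma(X_0)$ and $\mu\in\Gamma_\gamma(Y)$. Choose a model $\fm$ containing $\Sigma$ and $f$ such that $\delta=\fm\cap\omega_1$ has the label $(\gamma,X_0,t)$, and put $\Lambda_*=\Gamma(Y)\cap\fm$.

Let $z$ be the indicator function of the block $L_f/K_f$ of $I_\delta(X)$. The size of the block is divisible by $p$, so $z\in V_\delta(X)$. The element $z$ commutes with $L_f$ and does not belong to $\fm$. Pick $\lambda$ with $(z,\lambda)\in\Sigma$. Since $\lambda$ and $\Sigma$ determine $z$, we have $\lambda\notin\Lambda_*$. The group
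\[
L'=\{\nu:(h,\nu)\in\Sigma\text{ for some }h\in L_f\}
\]
contains $\mu$ and $F$, and it is normalized by $\lambda$. It lies in $\Lambda_*$, because $L_f\subseteq\fm$ and the fibres of $\Sigma$ over $\Gamma(X)$ are finite. It maps onto the ICC group $L_f$, so it has no abelian subgroup of finite index. By Lemma~\ref{L.dichotomy}, $\lambda\in v\Lambda_*$ for a nonzero $v$ supported in a block $b=sL_{f'}/K_{f'}$ of $I_\delta(Y)$.

Since $z$ commutes with $f_*(t)$, we have $\mu\lambda\mu^{-1}\in\lambda F\subseteq v\Lambda_*$. Comparing leading components gives $\mu\cdot v=v$. Hence $\mu\in\Stab(b)=sL_{f'}s^{-1}$, and
\[
\mu=r_\gamma(\mu)\in r_\gamma(s)\,\langle f'_*(t)\rangle\,r_\gamma(s)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.group}]
Lemma~\ref{L.label} with $X_0=\emptyset$ and $t=1$ shows that $F$ is trivial. So $\Sigma$ is the graph of an injective homomorphism $\varphi\colon\Gamma(X)\to\Gamma(Y)$.

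Fix a nonlimit $\alpha$ and let $\psi=r_{\alpha+1}\circ\varphi$. Let $X_0\subseteq X$ be finite, and let $t\in V_\alpha(X_0)$ be nonzero and supported on free orbits. By Lemma~\ref{L.label} and the injectivity of $\varphi$,
\begin{equation}\label{E.type}
\psi(t)=k\,s\cdot f'_*(t)
\end{equation}
for some nonzero $k\in\bbZ/p\bbZ$, some $s\in\Gamma_\alpha(Y)$, and some embedding $f'\colon X_0\to Y$.

Put $e_j=y_\alpha(\emptyset,j)$ for $j\in\bbN$. These functions are supported on distinct orbits, and they are fixed by every $f'_*$. Apply \eqref{E.type} to $e_0$, to $e_j$ and to $e_0+e_j$, and compare the results orbit by orbit using \eqref{E.free}. We find $k_\alpha\ne0$ and $s_\alpha\in\Gamma_\alpha(Y)$ such that
\[
\psi(e_j)=k_\alpha\,s_\alpha\cdot e_j\qquad\text{for all }j.
\]
Now let $g_1,\dots,g_m\in\Gamma_\alpha(X_0)$, and apply \eqref{E.type} to $t=e_0+\sum_{j=1}^mg_j\cdot e_j$. This gives
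\[
k_\alpha\Bigl(s_\alpha\cdot e_0+\sum_jr_\alpha(\varphi(g_j))s_\alpha\cdot e_j\Bigr)
=k\Bigl(s\cdot e_0+\sum_jsf'_*(g_j)\cdot e_j\Bigr).
\]
By \eqref{E.free} we have $s=s_\alpha$, and
\begin{equation}\label{E.tuple}
r_\alpha(\varphi(g_j))=s_\alpha f'_*(g_j)s_\alpha^{-1}\qquad(1\le j\le m).
\end{equation}
Here one embedding $f'\colon X_0\to Y$ works for all $j$, and $s_\alpha$ depends only on $\alpha$.

Let $\alpha<\beta$ be nonlimit ordinals. Use \eqref{E.tuple} at $\beta$ for the element $e_0=y_\alpha(\emptyset,0)$, and then apply $r_{\alpha+1}$. We get $k_\alpha s_\alpha\cdot e_0=r_\alpha(s_\beta)\cdot e_0$, so $s_\alpha=r_\alpha(s_\beta)$. The number of components of $s_\alpha$ is thus a nondecreasing function of $\alpha<\omega_1$ with values in $\bbN$. It is eventually constant, and so $s_\alpha$ is eventually equal to a fixed $s\in\Gamma(Y)$. Replace $\varphi$ by $s^{-1}\varphi(\cdot)s$.

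Taking $\alpha$ large in \eqref{E.tuple}, we now see that on each finite subset of $\Gamma(X_0)$ the map $\varphi$ agrees with $f'_*$ for some embedding $f'\colon X_0\to Y$. Include the elements $y_0((x),0)$, $x\in X_0$, in this finite subset. Then $\varphi(y_0((x),0))=y_0((f'(x)),0)$, so $f'(x)$ depends only on $x$. The maps $f'$ therefore combine to an embedding $f\colon X\to Y$, and $\varphi=f_*$.
\end{proof}

\section{Rigid families in all character densities}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{T.functor}]
Clause (1) is Proposition~\ref{P.AM}. For (2) and (4), let $N$ and $\theta\ne0$ be as in \S\ref{Sec:Fourier}, and let $\xi$ be given by Proposition~\ref{P.vector}. The set
\[
\Sigma=\{(g,s)\in\Gamma(X)\times\Gamma(Y):\theta(u_g)\xi\in\bbT\,\xi u_s\}
\]
is a subgroup that projects onto $\Gamma(X)$. By Lemma~\ref{L.mixing}(2), it has finite intersection with each factor. Let $f$ and $s$ be given by Proposition~\ref{P.group}, and replace $\xi$ by $\xi u_s$. Then
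\[
\theta(u_g)\xi=\chi(g)\,\xi u_{f_*(g)}\qquad(g\in\tilde\Gamma(X))
\]
for a character $\chi\colon\tilde\Gamma(X)\to\bbT$.

If $N=M(Y)^\op$, then $\chi(z)=z^2$ for $z\in Z$. But $\chi$ is trivial on the perfect group $\Delta$, which contains $\bbT_{p^2}$, and $p^2>2$. This contradiction proves (4).

If $N=M(Y)$, then $\chi$ is trivial on $Z$, and so it is trivial because $\Gamma(X)$ is perfect. Hence $\theta(x)\xi=\xi f_*(x)$ for all $x\in M(X)$. The element $\xi^*\xi\in L^1(N)$ commutes with $M(\emptyset)$, so it is a scalar by \eqref{E.irreducible}. A multiple $w_1$ of $\xi$ is therefore an isometry in $M_{n,1}(N)$. The projection $w_1w_1^*\le\theta(1)$ commutes with the range of $\theta$, and its unnormalized trace is $1$. Repeat the argument with $x\mapsto\theta(x)(1-w_1w_1^*)$. After at most $n$ steps we reach the decomposition in (2).

An element $y\in M(Y)$ with $f_*(x)y=yf'_*(x)$ for all $x$ is a scalar by \eqref{E.irreducible}. It is zero unless $f_*=f_*'$, that is, unless $f=f'$. So two decompositions of $\theta$ are related by a scalar unitary matrix $(w_k^*w_l')$ that links only equal embeddings. This proves the uniqueness in (2).

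For (3), choose a nonlimit $\alpha$ such that the Fourier supports of all $w_k$ lie in $\Gamma_\alpha(Y)$. Write $w_k=\sum_sc_{k,s}u_s$ with $c_{k,s}\in\bbC^n$. For $y=y_\alpha(\emptyset,0)$ we have
\[
\theta(u_y)=\sum_kw_ku_yw_k^*=\sum_{s\in\Gamma_\alpha(Y)}u_{s\cdot y}\sum_kc_{k,s}u_sw_k^*,
\]
and the functions $s\cdot y$ are distinct by \eqref{E.free}. The trace-preserving conditional expectation $E$ onto $M_n(M_{\Gamma_\alpha(Y)})$ maps $M_n(A(Y))$ into itself. Therefore
\[
\sum_kc_{k,s}w_k^*=u_s^*E\bigl(u_{s\cdot y}^*\theta(u_y)\bigr)\in M_n(A(Y))
\]
for every $s$. In other words, the row $\sum_kc_{k,s}(i)w_k^*$ has entries in $A(Y)$ for all $s$ and all $i\le n$. The $w_k$ are linearly independent, so the vectors $(c_{k,s}(i))_{k\le m}$ span $\bbC^m$. Hence each $w_k$ has entries in $A(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
By a theorem of Vop\v enka, Pultr and Hedrl\'\i n \cite{VPH}, there is a binary relation $R$ on $\kappa$ such that the identity is the only map $\kappa\to\kappa$ that sends $R$ into $R$. Fix a surjection $\pi\colon\kappa\to H$. For $B\subseteq\kappa$ let $X_B$ be the structure on $H\times\kappa$ with the following four relations:
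\begin{itemize}
\item the equivalence relation of having the same first coordinate;
\item the set of pairs $((h,\alpha),(h,\beta))$ with $(\alpha,\beta)\in R$;
\item the set of pairs $((h,\alpha),(h\pi(\alpha),\alpha))$;
\item the unary relation $H\times B$.
\end{itemize}
The first two relations force an embedding $X_B\to X_{B'}$ to have the form $(h,\alpha)\mapsto(\sigma(h),\alpha)$. The third forces $\sigma$ to be a left translation, and the fourth forces $B=B'$. So there are no embeddings between distinct structures $X_B$, and the self-embeddings of each $X_B$ form a group isomorphic to $H$.

Let the $A_i$ enumerate the algebras $A(X_B)$, $B\subseteq\kappa$. A $*$-homomorphism from $A_i$ into a II$_1$ factor preserves the trace up to a scalar, and so it extends to $M_i$. Also, $M_j^t$ is a corner of $M_n(M_j)$ for $n\ge t$. Hence clauses (1) and (2) follow from Theorem~\ref{T.functor}(2) and~(4). In Theorem~\ref{T.functor}(2) the unnormalized trace of $\theta(1)$ is the integer $m$, and this gives clause (3).

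Finally, by Theorem~\ref{T.functor}(2) and~(3), every unital endomorphism of $M(X_B)$ or of $A(X_B)$ is equal to $\Ad w\circ f_*$ for a unitary $w$ in the same algebra and a unique self-embedding $f$ of $X_B$. This gives clause (4).
\end{proof}

\section{Concluding remarks}\label{Sec:Open}

The rigidity in Theorem~\ref{T.main} cannot be seen in a typical separable subalgebra. By Proposition~\ref{P.AM} and Glimm's theorem, every separable subalgebra of $A(X)$ is contained in a unital copy of $U$ inside $A(X)$. The proof uses instead the position of the separable subalgebra determined by a model $\fm$ inside the whole algebra. By Lemma~\ref{L.dichotomy}, this position singles out the level $\fm\cap\omega_1$, and so it reveals the label of that level.

The assumption that $U$ is of infinite type comes from Lemma~\ref{L.anticommute}: every prime that occurs in the construction occurs in it to arbitrarily high powers. Thus our result does not cover all the $K_0$ groups for which nonisomorphic families were obtained in \cite{FM}.

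\begin{problem}
Does Theorem~\ref{T.main} hold for every infinite-dimensional separable UHF algebra $U$?
\end{problem}

The fundamental group of $M(X)$ is trivial for every $X$, and so the functor gives no information on the following question.

\begin{problem}
Is every subgroup of $(0,\infty)$ the fundamental group of a hyperfinite II$_1$ factor?
\end{problem}

\end{document}
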